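\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ot}{\otimes}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\ZZ}{\mathscr{Z}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
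\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Thick ideals for Drinfeld doubles]{On the Drinfeld doubles of restricted Lie algebras and Frobenius kernels, and their thick ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the group scheme of an arbitrary finite dimensional restricted Lie algebra, or a Frobenius kernel of an arbitrary smooth affine algebraic group, over an algebraically closed field of characteristic $p>0$. We prove that support varieties over the Drinfeld double $D(G)$ have the tensor product property, classify the thick ideals of the stable category of $D(G)$, and identify its Balmer spectrum with the projective spectrum of the cohomology ring. There is no restriction on $p$. Friedlander and Negron obtained these results for Frobenius kernels of groups that admit a quasi-logarithm.
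\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $G$ be a finite group scheme over an algebraically closed field $\kk$ of characteristic $p>0$, and let $\ZZ(G):=\Rep(D(G))$. By a theorem of Negron \cite{N}, this braided category has finitely generated cohomology, so each of its objects has a support variety. Two basic questions arise: whether
$$\supp(M\ot N)=\supp(M)\cap\supp(N),$$
and whether supports classify the thick ideals of the stable category. The first is a case of the tensor product problem for braided finite tensor categories \cite{BPW2}, and the second is a case of a conjecture of Nakano, Vashaw and Yakimov \cite{NVY}.

For $\Rep(G)$ both answers are positive \cite{FP,BIKP}, and the same holds for $\Coh(G)$ when $G$ is connected \cite{NP}. For $\ZZ(G)$, finite groups were treated by Vashaw \cite{V}. Friedlander and Negron \cite{FN} treated the Frobenius kernels of smooth groups that admit a \emph{quasi-logarithm}, such as semisimple groups in very good characteristic. A quasi-logarithm makes the conjugation action linear near the identity, and their method depends on this. It does not cover all smooth groups, nor restricted Lie algebras that do not come from a smooth group.

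Arreola and Gelaki \cite{AG} classify the tensor subcategories of $\ZZ(G)$. They separate the two ends of the extension $\OO(G)\to D(G)\to\kk[G]$, and replace $D(G)$ by a family of Hopf algebras built from $\OO(K)$ and $\kk[G/H]$, with $K$ and $H$ normal in $G$. Like them, we pass to normal subgroup schemes. We study all the Hopf algebras $\OO(K)^{\rm cop}\#\kk[G]$ at once, where $G$ acts on $K$, and vary $K$ and $G$ independently. We show that the desired classification is inherited by extensions of $K$, and by quotients of $K$ by commutative normal subgroup schemes. No linearization of $K$ itself is then needed.

Our main result is the following (see Theorem \ref{main}).

\begin{theorem}\label{intro}
Let $G$ be a finite group scheme of height $\le1$, or a Frobenius kernel of a smooth affine algebraic group. Then supports over $D(G)$ have the tensor product property, and they classify the thick ideals of $\stab(D(G))$. The Balmer spectrum of $\stab(D(G))$ is homeomorphic to $\Proj H^\bullet(D(G),\kk)$.
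\end{theorem}

The proof has two parts. The first is a reduction of the problem to the copy of the support variety of $G$ inside that of $D(G)$ (Theorem \ref{diagonal}), together with a criterion in terms of equivariant line bundles (Proposition \ref{lines}). The second verifies this criterion. In height one, we show that a single $p$-nilpotent derivation can be linearized, in the directions where it acts, after a finite central extension (Lemma \ref{coordinates}). For Frobenius kernels we use the exceptional collections on flag varieties constructed by Samokhin and van der Kallen \cite{SvdK}.

\begin{remark}
We do not settle the problem for all finite group schemes. We do not treat disconnected $G$. For connected $G$, Corollary \ref{closure} reduces the problem to the action of $G$ on its noncommutative chief factors. We leave open, for example, the action of a group scheme of height $\ge2$ on a factor of Cartan type. \qed
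\end{remark}

\subsection{Organization}
Section 2 fixes notation and collects standard facts on supports. Section 3 contains the reduction steps, and \S4 applies them to the two families of group schemes. In \S5 we deduce Theorem \ref{intro}, and in \S6 we give examples. The Appendix contains a lemma on symmetric powers.

\section{Preliminaries}
Modules are finite dimensional unless we say otherwise. We refer to \cite{J} for group schemes.

\subsection{The Hopf algebras $\Lambda(K,G)$}
A \emph{pair} $(K,G)$ consists of infinitesimal group schemes $K$ and $G$, with an action of $G$ on $K$ by group automorphisms. Set
$$\Lambda=\Lambda(K,G):=\OO(K)^{\rm cop}\#\kk[G],$$
a smash product algebra and a tensor product coalgebra. Then $D(G)=\Lambda(G,G)$. More generally, if $K,H\subseteq G$ are commuting normal subgroup schemes, then $\Lambda(K,G/H)$ is the quotient $D(K,H,1)$ of $D(G)$ from \cite{AG}, and its representation category is a braided subcategory of $\ZZ(G)$.

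If $E\subseteq G$ is a subgroup scheme and $N\subseteq K$ is normal and $G$-stable, then $\Lambda(K,E)$ and $\Lambda(K/N,G)$ are Hopf subalgebras of $\Lambda$, and $\Lambda(N,G)$ is a Hopf quotient. In particular, $\kk[G]$ is both a Hopf subalgebra and a quotient. Every simple $\Lambda$-module is inflated from $G$. For $V\in\Rep(G)$, the flip $V\ot X\to X\ot V$ is $\Lambda$-linear.

A \emph{line bundle} is a $\Lambda$-module that is free of rank one over $\OO(K)$. An example is $\OO(K)=\Lambda\ot_{\kk[G]}\kk$.

\subsection{Supports and thick ideals}
Let $\DD=\DD(\Lambda)$ be the bounded derived category of $\Lambda$-modules, and let $\stab(\Lambda)$ be its quotient by the perfect complexes. A thick subcategory of $\DD$ is a two-sided ideal as soon as it is stable under tensoring with $\Rep(G)$. We write $\gen{X}$ for the thick ideal generated by $X$. Every nonzero thick ideal contains the perfect complexes, so we identify these ideals with the thick ideals of $\stab(\Lambda)$. Since $X$ is a retract of $X\ot X^*\ot X$, thick ideals are closed under duals, and
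\begin{equation}\label{absorb}
X\in\gen{Y}\quad\Longrightarrow\quad\gen{X}=\gen{X\ot Y}.
\end{equation}

Let $R$ be the even cohomology ring of $\Lambda$ if $p$ is odd, and the full cohomology ring if $p=2$. By \cite{N} (see \cite[Theorem 1.2]{AN}), $R$ is finitely generated and each $\Ext^*(X,Y)$ is a finite $R$-module. Let $|\Lambda|$ be the maximal spectrum of $R$. A \emph{line} in this cone is a closed point of $\Proj R$. The support $\supp X\subseteq|\Lambda|$ is that of the $R$-module $\Ext^*(X,X)$, and $\DD_Y$ is the thick ideal of objects supported in a closed cone $Y$.

For homogeneous $\zeta\in R$ of degree $d$, define $L_\zeta$ by a triangle $\kk[-d]\xrightarrow{\zeta}\kk\to L_\zeta$. A \emph{Koszul object} for $Y$ is a product $C=L_{\zeta_1}\ot\cdots\ot L_{\zeta_r}$, where $Y$ is the zero locus of the $\zeta_i$. It comes with a map $\iota:\kk\to C$. The following facts are standard (see \cite{BPW1}).
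\begin{enumerate}
\item[(S1)] $\supp X$ is the union of the supports of the $R$-modules $\Ext^*(\kk,V\ot X)$, $V\in\Rep(G)$. Its dimension is the complexity of $X$, and $X$ is perfect if and only if $\supp X\subseteq\{0\}$.
\item[(S2)] If $C$ is a Koszul object for $Y$, then $\supp(C\ot X)=Y\cap\supp X$ and $\DD_Y=\gen{C}$. If $X\in\DD_Y$ and the $\zeta_i$ are replaced by large powers, then $\iota\ot X$ is a split monomorphism.
\item[(S3)] If $\supp X$ is a finite union of lines, then $X$ is a direct sum in $\stab(\Lambda)$ of objects supported on these lines.
\end{enumerate}
By (S1) and the flip, it does not matter whether $R$ acts from the left or from the right. Hence $\supp(X\ot Y)\subseteq\supp X\cap\supp Y$.

We say that $\Lambda$ is \emph{minimal at} a line $\ell$ if every non-perfect object of $\DD_\ell$ generates $\DD_\ell$ as a thick ideal. We call the pair $(K,G)$ \emph{good} if $\Lambda$ is minimal at every line.

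We will use the following two results.
\begin{enumerate}
\item[(T1)] \cite{FP,BIKP} Over the group algebra of a finite group scheme, if $Y\ne0$ and $\supp X\subseteq\supp Y$, then $X\in\gen{Y}$.
\item[(T2)] \cite{Ne} Let $\mathscr{I}$ be a thick subcategory of $\stab(\Lambda)$. In the stable category of all $\Lambda$-modules, every $Z$ fits into a triangle $Z'\to Z\to X$, where $Z'$ lies in the localizing subcategory generated by $\mathscr{I}$ and $\underline{\Hom}(\mathscr{I},X)=0$. If $Z$ is finite dimensional and $Z\to X$ is zero, then $Z\in\mathscr{I}$.
\end{enumerate}

\subsection{Restriction and induction}
Let $U\subseteq\Lambda$ be a Hopf subalgebra of one of the above kinds, and let $\Ind=\Lambda\ot_U-$. Restriction gives a finite map $\rho:|U|\to|\Lambda|$, and
\begin{equation}\label{proj}
\begin{gathered}
\supp\Res X\subseteq\rho^{-1}(\supp X),\qquad\supp\Ind Y=\rho(\supp Y),\\
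X\ot\Ind Y\cong\Ind(\Res X\ot Y).
\end{gathered}
\end{equation}
Pullback along a Hopf algebra map sends a Koszul object for a cone to a Koszul object for its preimage. The maps $\kk[G]\to\Lambda\to\kk[G]$ induce
$$s:|\kk[G]|\to|\Lambda|,\qquad\pi:|\Lambda|\to|\kk[G]|,\qquad\pi s={\rm id}.$$
We call the image of $s$ the \emph{zero section}.

\begin{lemma}\label{induced}
Let $\ell\subseteq|\Lambda|$ be a line in the image of $|U|$. Then $\DD_\ell\subseteq\gen{\Ind\kk}$ in each of the following cases:
\begin{enumerate}
\item $U=\Lambda(K,E)$ for a subgroup scheme $E\subseteq G$.
\item $U=\Lambda(K/N,G)$, and $\Lambda(N,G)$ is minimal at every line of its zero section.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The module $\Ind\kk$ is inflated from $W:=\kk[G]\ot_{\kk[E]}\kk$, whose support contains $\pi(\ell)$. By (T1), a Koszul object for $\supp W$ lies in $\gen{W}$. Its inflation is a Koszul object for a cone containing $\ell$, so (S2) applies.

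(2) Set $\alpha:=\pi(\ell)$, and let $C$ be a Koszul object for $s(\alpha)$ over $\Lambda(N,G)$. If $\alpha=0$, then $C$ is perfect. Otherwise, by minimality, $C$ lies in the ideal generated by the induction of a $G$-module with support $\alpha$. In both cases $C\in\gen{\OO(N)}$.

The map $U\to\Lambda(N,G)$ factors through $\kk[G]$, so $|\Lambda|\to|\Lambda(N,G)|$ sends $\ell$ to $s(\alpha)$. Thus the inflation of $C$ to $\Lambda$ is a Koszul object for a cone containing $\ell$. Finally, the inflation of $\OO(N)$ is $\Ind\kk$.
\end{proof}

The next lemma replaces (S2) for functors that are not monoidal.

\begin{lemma}\label{cones}
Let $F:\mathscr{A}\to\DD$ be an exact functor of triangulated categories, and let $X_0\in\mathscr{A}$ satisfy $F(X_0)=\kk$. Let $t_1,\dots,t_m$ be elements of positive even degree in the graded center of $\mathscr{A}$, and let $X_j$ be the cone of $t_j$ acting on $X_{j-1}$. If the classes $F(t_j|_{X_0})\in R$ restrict to zero on $\kk[G]$, then every object supported in the zero section lies in $\gen{F(X_m)}$.
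\end{lemma}

\begin{proof}
Let $Z$ be such an object. The objects $X\in\mathscr{A}$ for which $F(t_j|_X)\ot Z$ is nilpotent form a thick subcategory. It contains $X_0$, because $F(t_j|_{X_0})$ vanishes on $\supp Z$. So it contains $X_{j-1}$. An object lies in the thick subcategory generated by the cone of any nilpotent graded endomorphism of it. Hence $F(X_{j-1})\ot Z\in\gen{F(X_j)\ot Z}$ for all $j$.
\end{proof}

\section{Minimal ideals}
Fix a pair $(K,G)$, and set $\Lambda=\Lambda(K,G)$.

\subsection{Connectedness}
For symmetric monoidal categories, the following lemma is a form of the connectedness of the fibers of Balmer's comparison map, due to Sanders \cite{Sa}. We need it without a braiding.

\begin{lemma}\label{connected}
Let $\ell$ be a line. Suppose that $\DD_\ell$ is generated by thick ideals $\mathscr{I}$ and $\mathscr{I}'$, and that $\mathscr{I}\ot\mathscr{I}'$ consists of perfect complexes. Then $\mathscr{I}$ or $\mathscr{I}'$ consists of perfect complexes.
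\end{lemma}

\begin{proof}
Write $h(X):=\Ext^*(\kk,X)$.

\medskip\noindent\textbf{Claim.} For every Koszul object $(C,\iota)$ there are a Koszul object $(C',\iota')$ for the same cone and a map $g:C'\to C$, such that $g\iota'=\iota$ and $g_*h(C')=R\iota$.

\medskip\noindent\emph{Proof.}
Write $C=L_\zeta\ot C_1$, and choose $g_1:C_1'\to C_1$ by induction on the number of factors. There is an exact sequence
$$h(C_1')\to h(L_{\zeta^m}\ot C_1')\to\{c\in h(C_1')\mid\zeta^mc=0\}.$$
The natural map $L_{\zeta^m}\to L_\zeta$ induces multiplication by $\zeta^{m-1}$ on the last term. This is zero for large $m$, since $h(C_1')$ is Noetherian. So $C':=L_{\zeta^m}\ot C_1'$ has the required property. \qed

\medskip
Now work in $\stab(\Lambda)$. Since thick ideals are closed under duals, there are no nonzero maps between $\mathscr{I}$ and $\mathscr{I}'$ in either direction. So $\DD_\ell=\mathscr{I}\oplus\mathscr{I}'$. Let $e$ be the natural idempotent that projects onto $\mathscr{I}$.

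Choose a homogeneous $\theta\in R$ of positive degree that does not vanish on $\ell$. For $X\in\DD_\ell$ we have $\underline{\Hom}^*(\kk,X)=h(X)[\theta^{-1}]$. Let $(C,\iota)$ be a Koszul object for $\ell$. By the Claim, $e\iota=g(e\iota')=r\iota$ for some $r\in R[\theta^{-1}]_0$, and then $r^2\iota=r\iota$. The quotient of $R[\theta^{-1}]_0$ by the annihilator of $\iota$ is local or zero. Therefore $e\iota=0$ or $e\iota=\iota$.

Suppose that $Y\in\mathscr{I}$ and $Y'\in\mathscr{I}'$ are nonzero. By (S2), we can choose $C$ so that both coevaluation maps $\kk\to Y\ot Y^*$ and $\kk\to Y'\ot Y'^*$ factor through $\iota$. If $e\iota=0$ the first is zero, and if $e\iota=\iota$ the second is zero. Either is a contradiction.
\end{proof}

\subsection{Hopf subalgebras}

\begin{proposition}\label{descent}
Let $U\subseteq\Lambda$ be a Hopf subalgebra as in \S2.3, and let $\ell\subseteq|\Lambda|$ be a line with $\DD_\ell\subseteq\gen{\Ind\kk}$. Let $\ell_1,\dots,\ell_n$ be the lines of $|U|$ over $\ell$. The following hold:
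\begin{enumerate}
\item If $U=\Lambda(K,E)$, then $n=1$.
\item If every simple $U$-module extends to $\Lambda$, and $U$ is minimal at each $\ell_i$, then $\Lambda$ is minimal at $\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathscr{I}_i\subseteq\DD_\ell$ be the thick ideal generated by $\Ind\DD_{\ell_i}$. By (\ref{proj}), it contains non-perfect objects. By (\ref{absorb}), we have $\gen{X}=\gen{\Ind\Res X}$ for $X\in\DD_\ell$. So by (S3), the $\mathscr{I}_i$ generate $\DD_\ell$.

(1) Let $Y$ be a $U$-module. Then $\Coind Y$ is a free module over the local algebra $\Coind\kk=\OO(G/E)$, with fiber $Y$. The powers of the maximal ideal of $\OO(G/E)$ define a filtration of $\Res\Coind Y$ with quotients $V\ot Y$, $V\in\Rep(E)$. Dually, $\Res\Ind Y$ has such a filtration. Hence $\supp\Res\Ind Y\subseteq\supp Y$. By (\ref{proj}), $\mathscr{I}_i\ot\mathscr{I}_j$ consists of perfect complexes for $i\ne j$. Lemma \ref{connected} gives $n=1$.

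(2) The assumption on simple modules implies that $\Ind\gen{Y}\subseteq\gen{\Ind Y}$. Let $X\in\DD_\ell$ be non-perfect. If $\ell_i\subseteq\supp\Res X$, then $\mathscr{I}_i\subseteq\gen{X}$ by minimality at $\ell_i$. Otherwise $\gen{X}\ot\mathscr{I}_i$ consists of perfect complexes, by (\ref{proj}). Apply Lemma \ref{connected} to $\gen{X}$ and the ideal generated by the $\mathscr{I}_i$ of the second kind. It shows that there are none, so $\gen{X}=\DD_\ell$.
\end{proof}

\subsection{Reduction to the zero section}
The next proof is a reduction to the diagonal, in the spirit of \cite{AB}. It uses the commutativity of $\OO(K)$ in an essential way.

\begin{theorem}\label{diagonal}
If $\Lambda$ is minimal at every line of the zero section, then $(K,G)$ is good.
\end{theorem}

\begin{proof}
Fix a line $\ell\subseteq|\Lambda|$. The comultiplication $\Delta$ induces the diagonal map $\delta:|\Lambda|\to|\Lambda\ot\Lambda|=|\Lambda|\times|\Lambda|$.

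\medskip\noindent\textbf{Claim 1.} Every object of $\DD(\Lambda\ot\Lambda)$ supported on $\delta(\ell)$ lies in the thick subcategory generated by the modules $(\Lambda\ot\Lambda)\ot_{\Delta(\Lambda)}V$, $V\in\Rep(G)$.

\medskip\noindent\emph{Proof.}
Set $\Lambda_2:=\Lambda(K\times K,G)$, with the diagonal action. Then
$$\Delta(\Lambda)\subseteq\Lambda_2\subseteq\Lambda(K\times K,G\times G)=\Lambda\ot\Lambda.$$
Let $\ell_2\subseteq|\Lambda_2|$ be the image of $\ell$. By Lemma \ref{induced}(1) and Proposition \ref{descent}(1), $\ell_2$ is the only line over $\delta(\ell)$. By (\ref{absorb}), $\DD_{\delta(\ell)}$ is generated as a thick subcategory by $\Ind\DD_{\ell_2}$. So it suffices to show that $\DD_{\ell_2}$ lies in the thick subcategory generated by the modules $\Lambda_2\ot_{\Delta(\Lambda)}V$.

The map $(x,y)\mapsto(yx,y)$ is a $G$-equivariant automorphism of the pointed scheme $K\times K$. It induces an automorphism of the augmented algebra $\Lambda_2$ that fixes $\kk[G]$ and carries
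$$U:=\Lambda\big((K\times K)/(1\times K),G\big)$$
onto $\Delta(\Lambda)$. Twisting by this automorphism commutes with $V\ot-$, so by (S1) it is compatible with supports. We may therefore replace $\Delta(\Lambda)$ by $U$. Now Lemma \ref{induced}(2) applies, with $N=1\times K$. \qed

\medskip\noindent\textbf{Claim 2.} Let $M\in\DD_\ell$ be a non-projective module. Let $X$ be a non-projective module, possibly infinite dimensional, in the localizing subcategory of the stable category generated by $\DD_\ell$. Then $X\ot M$ is not projective.

\medskip\noindent\emph{Proof.}
Suppose that it is, and let $X\boxtimes M$ be the external product. By Claim 1,
\begin{equation}\label{bounded}
\Ext^*(C,X\boxtimes M)\ \text{ is bounded for every }C\in\DD_{\delta(\ell)}.
\end{equation}

Let $\fp\subset R$ and $\fq\subset R\ot R$ be the ideals of $\ell$ and $\delta(\ell)$. Choose a homogeneous $\theta\notin\fp$ of positive degree, and set $\theta_1:=\theta\ot1$, $\theta_2:=1\ot\theta$ and $g:=\theta_1-\theta_2$. Choose simple modules $V,V'$ for which the Tate cohomology groups $T:=\widehat{\Ext}{}^*(V,X)$ and $T':=\widehat{\Ext}{}^*(V',M)$ are nonzero. Both are $\fp$-power torsion, and $\theta$ acts bijectively on them. So each contains a shift of the graded field $\kappa:=(R/\fp)[\theta^{-1}]$. By the K\"unneth formula,
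$$\Ext^*(V\boxtimes V',X\boxtimes M)[\theta_1^{-1},\theta_2^{-1}]=T\ot T'.$$
This module and its quotient by $\kappa\ot\kappa$ are free over $\kk[\theta_1^{\pm1},\theta_2^{\pm1}]$. Hence $(T\ot T')/g$ contains $(\kappa\ot\kappa)/g$, which is nonzero at $\fq$. It follows that
$$\Ext^*\big(L_g\ot(V\boxtimes V'),X\boxtimes M\big)_\fq\ne0.$$
This module is $\fq$-power torsion, because $\fq$ is a minimal prime over $(\fp\ot1,1\ot\fp,g)$. A locally nilpotent operator on a nonzero module has a nonzero kernel. So the module remains nonzero and $\fq$-power torsion when we tensor the first argument successively with the $L_\zeta$, for $\zeta$ in a set of generators of $\fq$. As $\theta_1$ acts bijectively on the result, this contradicts (\ref{bounded}). \qed

\medskip
Finally, let $M$ be as in Claim 2 and let $Z\in\DD_\ell$. Form the triangle $Z'\to Z\to X$ of (T2) for $\mathscr{I}=\gen{M}$. Then $X\ot M$ is projective by adjunction. By Claim 2, $X$ is projective, so $Z\in\gen{M}$.
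\end{proof}

\subsection{Line bundles}

\begin{proposition}\label{lines}
If every object supported on a line of the zero section lies in the thick ideal generated by the line bundles, then $(K,G)$ is good.
\end{proposition}

\begin{proof}
Take $U=\kk[G]$. By (\ref{absorb}), $\gen{X}=\gen{\Ind\Res X}$ for all $X\in\gen{\OO(K)}$. Together with (T1), this has two consequences. First, if $W$ is a $G$-module whose support is a line, then $\gen{\Ind W}$ is a minimal nonzero thick ideal of $\stab(\Lambda)$. Second, by (S3), an object of $\gen{\OO(K)}$ of complexity $\le1$ generates the same ideal as finitely many of these minimal ideals.

For a line bundle $\LL$, the functor $\LL\ot_{\OO(K)}-$ is an exact autoequivalence of the category of $\Lambda$-modules that commutes with $V\ot-$. So it preserves complexity, permutes the thick ideals, and sends $\gen{\OO(K)}$ to $\gen{\LL}$. Hence the ideal generated by an object of $\gen{\LL}$ of complexity $\le1$ is also generated by finitely many minimal ideals.

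Let $C$ be a Koszul object for a line $\ell$ of the zero section. By assumption, $C$ lies in the ideal generated by finitely many line bundles $\LL_i$. Then $\DD_\ell=\gen{C\ot C}$ is generated by the objects $C\ot\LL_i\in\gen{\LL_i}$, hence by finitely many minimal ideals. Two distinct minimal ideals have zero tensor product in $\stab(\Lambda)$. By Lemma \ref{connected} there is only one, so $\Lambda$ is minimal at $\ell$. Now apply Theorem \ref{diagonal}.
\end{proof}

\begin{corollary}\label{closure}
Let $N\subseteq K$ be a $G$-stable normal subgroup scheme. The following hold:
\begin{enumerate}
\item If $K$ is commutative, then $(K,G)$ is good.
\item If $(N,G)$ and $(K/N,G)$ are good, then so is $(K,G)$.
\item If $(K,G)$ is good and $N$ is commutative, then $(K/N,G)$ is good.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) In this case $\Lambda$ is cocommutative, so (T1) applies.

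(2) The zero section lies in the image of $|\Lambda(K/N,G)|$. By Lemma \ref{induced}(2) and Proposition \ref{descent}(2), $\Lambda$ is minimal at each of its lines. Apply Theorem \ref{diagonal}.

(3) Let $\alpha\subseteq|\kk[G]|$ be a line. Since $(K,G)$ is good, a Koszul object for $s(\alpha)$ lies in $\gen{\OO(K)}$. Its restriction to $\Lambda(K/N,G)$ is a Koszul object for a cone that contains the corresponding line of the zero section. By Proposition \ref{lines}, it suffices to show that $\Res\OO(K)$ lies in the ideal generated by the line bundles.

The exact functor $W\mapsto(\OO(K)\ot W)^N$ from $\Rep(N\rtimes G)$ to $\Lambda(K/N,G)$-modules sends $\OO(N)$ to $\Res\OO(K)$. The unipotent part of $N$ acts trivially on a simple $N\rtimes G$-module. The multiplicative part is central in $N\rtimes G$, because $G$ is connected. So each simple module has the form $\psi\ot V$, where $\psi$ is a character of $N$ and $V\in\Rep(G)$. Its image is the tensor product of a line bundle with $V$.
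\end{proof}

\section{Construction of good pairs}

\subsection{Group schemes of height one}
Let $E=\mathbb{G}_{a,1}$, so that $\kk[E]=\kk[\partial]/(\partial^p)$ with $\partial$ primitive.

\begin{lemma}\label{coordinates}
Let $E$ act on a group scheme $K$ of height one, with Lie algebra $\fk$. Then there are an $E$-equivariant central extension $\widetilde K\twoheadrightarrow K$ of height one and an $E$-linear map $y$ from $\fk^*$ to the maximal ideal $\fm$ of $\OO(\widetilde K)$, such that the following hold:
\begin{enumerate}
\item The induced map $\fk^*\to\fm/\fm^2$ is injective.
\item $E$ acts trivially on $\OO(\widetilde K)/(y(\fk^*))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The derivation $\partial$ of $\fk$ extends to the enveloping algebra $U(\fk)$. Let $Z\subseteq U(\fk)$ be the $p$-center. It is a polynomial algebra on the central primitive elements $\xi(x):=x^p-x^{[p]}$, where $x$ runs over a basis of $\fk$. The identity $\partial(x^p)=\ad(x)^{p-1}(\partial x)$ holds both in $U(\fk)$ and in the restricted enveloping algebra $\kk[K]$. Hence $\partial$ kills $Z$.

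\medskip\noindent\textbf{Claim 1.} $\fk$ is a direct summand of the $E$-module $U(\fk)$.

\medskip\noindent\emph{Proof.}
Let $T(\fk)$ be the tensor algebra. By Lemma \ref{symmetric}, the multiplication map $T(\fk)\ot\Sym(\fk^{(1)})\to\Sym(\fk)$ has a graded $E$-linear section. Compose it with the $E$-linear map to $U(\fk)$ given by multiplication and by $\xi:\Sym(\fk^{(1)})\xrightarrow{\cong}Z$. We obtain a filtered $E$-linear map $\Sym(\fk)\to U(\fk)$ whose associated graded map is the identity. It is an isomorphism, and it restricts to the inclusion on $\fk$. \qed

\medskip\noindent\textbf{Claim 2.} There is a Hopf ideal $I\subset Z$ of finite codimension such that $\fk$ embeds as a direct summand of the $E$-module $u:=U(\fk)/IU(\fk)$.

\medskip\noindent\emph{Proof.}
By Claim 1, the finite dimensional space $\fk/\partial^j\fk$ embeds in the finite $Z$-module $U(\fk)/\partial^jU(\fk)$ for $1\le j\le p$. By Krull's intersection theorem, these maps remain injective modulo some ideal $I_0\subset Z$ of finite codimension. The ideal $I_0$ contains a nonzero additive polynomial in each generator of $Z$. These polynomials generate a Hopf ideal $I\subseteq I_0$ of finite codimension. Then $\fk$ embeds in $u$, and $\fk\cap\partial^ju=\partial^j\fk$ for all $j$. A pure submodule of a finite length $\kk[\partial]$-module is a direct summand. \qed

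\medskip
The Hopf algebra $u$ is finite dimensional and generated by primitive elements. So $u=\kk[\widetilde K]$, where $\widetilde K$ has height one and is a central extension of $K$. Choose an $E$-linear projection $u\to\fk$. After subtracting a multiple of the counit, we may assume that it kills $1$. Let $y:\fk^*\to\fm$ be its transpose. If $x_i$ is a basis of $\fk$ and $y_j$ is the image of the dual basis, then $\langle y_j,x_i\rangle=\delta_{ij}$. This proves (1).

To prove (2), set $c(v):=\partial(v_1)S(v_2)$ for $v\in u$. Then $c(1)=0$, $c(x)=\partial x$ for $x\in\fk$, and
$$c(vw)=c(v)\varepsilon(w)+\ad(v)(c(w)).$$
Since $\fk$ generates $u$, it follows that $c$ takes values in $\fk$. Write $c=\sum_ic_ix_i$ with $c_i\in\OO(\widetilde K)$. The identity $\partial(v)=c(v_1)v_2$ dualizes to
\begin{equation}\label{field}
\partial a=-\sum_ic_iX_i(a),\qquad a\in\OO(\widetilde K),
\end{equation}
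where $\langle X_i(a),v\rangle:=\langle a,x_iv\rangle$. The matrix $(X_i(y_j))$ is the identity modulo $\fm$, so it is invertible. Since $\partial y_j\in y(\fk^*)$, equation (\ref{field}) shows that each $c_i$ lies in the ideal generated by $y(\fk^*)$. By (\ref{field}) again, so does $\partial a$ for every $a$.
\end{proof}

For reductive groups, splittings of $\fk\subseteq U(\fk)$ that are equivariant for the whole group go back to Mil'ner and to \cite{FPa}. Claim 1 asks for equivariance under a single derivation, and it holds for every restricted Lie algebra.

\begin{theorem}\label{heightone}
If $G$ has height $\le1$, then every pair $(K,G)$ is good.
\end{theorem}

\begin{proof}
By \cite{SFB}, $|\kk[G]|$ is identified with the cone of $x\in{\rm Lie}(G)$ such that $x^{[p]}=0$. So each line of the zero section lies in the image of $|\Lambda(K,E)|$ for a subgroup scheme $E\cong\mathbb{G}_{a,1}$. By Lemma \ref{induced}(1), Proposition \ref{descent}(2) and Theorem \ref{diagonal}, we may assume that $G=E$. By Corollary \ref{closure}(2), applied to the Frobenius kernels of $K$, we may assume that $K$ has height one. By Corollary \ref{closure}(3), it suffices to treat the pair $(\widetilde K,E)$ of Lemma \ref{coordinates}.

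Set $\Lambda:=\Lambda(\widetilde K,E)$. This algebra is local, so all thick subcategories are ideals. Let $B\subseteq\OO(\widetilde K)$ be the subalgebra generated by $y(\fk^*)$, and set
$$\Lambda_B:=B\#\kk[E],\qquad A:=\OO(\widetilde K)/(y(\fk^*))=\Lambda\ot_{\Lambda_B}\kk.$$
By Lemma \ref{coordinates}(1), $B$ and $A$ are polynomial algebras truncated at the $p$-th powers, and $\OO(\widetilde K)$ is free over $B$. Let $Z$ be a module supported on the zero section. By Proposition \ref{lines}, we have to show that $Z$ lies in the thick subcategory generated by the line bundles.

\medskip\noindent\textbf{Claim 1.} $Z\in\gen{A}$.

\medskip\noindent\emph{Proof.}
By Lemma \ref{coordinates}(2), there is an algebra map $\Lambda\to A$ that kills $\partial$. Let $F:D^b(A)\to\DD$ be the inflation functor. Regard $A$ as a Hopf algebra with primitive generators, so that its cohomology acts centrally on $D^b(A)$. Let $t_1,\dots,t_m$ be a homogeneous system of parameters of even degrees. The iterated cone $X_m$ of Lemma \ref{cones}, starting from $X_0=\kk$, is perfect over $A$. The classes $F(t_j)$ restrict to zero on $\kk[E]$. So $Z\in\gen{F(X_m)}\subseteq\gen{A}$. \qed

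\medskip
The algebra $\Lambda_B$ is the restricted enveloping algebra of $\fk^*\rtimes\kk\partial$, where $\fk^*$ is abelian with zero $p$-map. For $\varphi\in\fk^*$ with $(\partial+\varphi)^{[p]}=0$, set
$$M_\varphi:=\Lambda_B/\Lambda_B(\partial+\varphi),\qquad\LL_\varphi:=\Lambda\ot_{\Lambda_B}M_\varphi.$$
Then $M_\varphi$ is free of rank one over $B$, so $\LL_\varphi$ is a line bundle.

\medskip\noindent\textbf{Claim 2.} A $\Lambda_B$-module that is projective over $B$ lies in the thick subcategory generated by the $M_\varphi$.

\medskip\noindent\emph{Proof.}
By \cite{SFB}, the support of a $\Lambda_B$-module is the cone of $p$-nilpotent elements that do not act freely on it, together with $0$. In our case this cone meets the hyperplane $\fk^*$ only in $0$. So it is a finite union of lines $\kk(\partial+\varphi)$. Such a line is the support of $M_\varphi$, and (T1) applies. \qed

\medskip
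The map $|\OO(\widetilde K)|\to|\Lambda|$ is finite and its image lies in $\pi^{-1}(0)$. So $Z$ is projective over $\OO(\widetilde K)$, hence over $B$. The same holds for the $\LL_\varphi$.

Form the triangle $Z'\to Z\to X$ of (T2) for the thick subcategory generated by the $\LL_\varphi$. By Claim 2, the restriction of $X$ to $\Lambda_B$ lies in the localizing subcategory generated by the $M_\varphi$. By adjunction, it receives no nonzero stable maps from their shifts. So it is projective, and therefore $\underline{\Hom}^*(A,X)=0$. By Claim 1, the map $Z\to X$ is zero, and (T2) completes the proof.
\end{proof}

\subsection{Frobenius kernels}
Let $\Gamma$ be a simply connected semisimple group, $P\subset\Gamma$ a Borel subgroup, and $\overline\Gamma$ the adjoint group. We use the following theorem of Samokhin and van der Kallen \cite{SvdK}: \emph{in any characteristic, $D^b(\Coh(\Gamma/P))$ has a full exceptional collection that consists of $\Gamma$-equivariant objects.}

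\begin{lemma}\label{skyscraper}
In the bounded derived category of conjugation equivariant coherent sheaves on $\Gamma$, the skyscraper sheaf $\kk$ at the identity lies in the thick subcategory generated by the sheaves $\OO(\Gamma)\ot V$, $V\in\Rep(\overline\Gamma)$.
\end{lemma}

\begin{proof}
Let $\mathscr{E}_w$ be the exceptional objects. Starting from a $P$-equivariant complex $\mathscr{F}$ on $\Gamma/P$, take successively the cones of the evaluation maps ${\rm RHom}(\mathscr{E}_w,\mathscr{F})\ot\mathscr{E}_w\to\mathscr{F}$. These maps are $P$-equivariant, and the last cone is zero by fullness. So the skyscraper at the base point lies in the thick subcategory generated by the $\mathscr{E}_w\ot V$, $V\in\Rep(P)$.

The flat map $\Gamma\to\Gamma/P$ intertwines conjugation by $P$ with left translation. The pullback of the homogeneous bundle attached to $V\in\Rep(P)$ is $\OO(\Gamma)\ot V$. Hence $\OO(P)$ lies in the thick subcategory $\mathscr{T}$ of $P$-equivariant complexes generated by the $\OO(\Gamma)\ot V$, $V\in\Rep(P)$.

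The unipotent radical $P_0$ is cut out in $P$ by a regular sequence of invariant functions, so $\OO(P_0)\in\mathscr{T}$. Choose a chain $P_0\supset P_1\supset\cdots\supset1$ of normal subgroups of $P$ whose quotients are root groups. Then $P_{i+1}$ is cut out in $P_i$ by a semi-invariant function. By induction, $\kk\in\mathscr{T}$.

Now apply derived induction from $P$ to $\Gamma$. By the tensor identity and Kempf's theorem, it sends $\kk$ to $\kk$ and $\OO(\Gamma)\ot V$ to $\OO(\Gamma)\ot{\rm R}\Ind V$. Finally, project onto the summand on which the center of $\Gamma$ acts trivially.
\end{proof}

\begin{theorem}\label{frobenius}
If $G=\mathbb{G}_r$ is the $r$-th Frobenius kernel of a smooth affine algebraic group $\mathbb{G}$, then $(G,G)$ is good.
\end{theorem}

\begin{proof}
We may assume that $\mathbb{G}$ is connected. Let $\mathbb{S}$ be the quotient of $\mathbb{G}$ by its solvable radical, and let $\Gamma$ be the simply connected cover of $\mathbb{S}$. The kernel of the surjection $G\to\mathbb{S}_r$ has a $G$-stable normal series with commutative factors. The map $\Gamma_r\to\mathbb{S}_r$ has central kernel, and its image is normal with commutative quotient. By Corollary \ref{closure}, it suffices to show that $(K,G)$ is good, where $K:=\Gamma_r$ and $G$ acts through $\overline\Gamma$.

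Let $z_1,\dots,z_n\in\OO(\Gamma)$ be the $p^r$-th powers of local coordinates at the identity. After inverting a suitable $p^r$-th power in $\OO(\Gamma)$, we obtain an algebra $Q$ with $\OO(K)=Q/(z_1,\dots,z_n)$. The group scheme $G$ acts on $Q$ and fixes the $z_i$, since it has height $\le r$.

The Koszul dg algebra $Q\langle e_1,\dots,e_n\rangle$, with $de_i=z_i$, is equivariantly quasi-isomorphic to $\OO(K)$. It maps onto the exterior algebra $\Omega:=\kk\langle e_1,\dots,e_n\rangle$, on which $G$ acts trivially. Restriction along this map gives an exact functor $F$ from dg $\Omega$-modules with finite dimensional cohomology to $\DD(\Lambda(K,G))$. We have
$$F(\kk)=\kk,\qquad F(\Omega)=\OO(K)\ot^{\rm L}_{Q}\kk.$$
By Lemma \ref{skyscraper}, $F(\Omega)\in\gen{\OO(K)}$.

Since $\Omega$ is a dg Hopf algebra, $\Ext^*_\Omega(\kk,\kk)=\kk[t_1,\dots,t_n]$ acts centrally on its derived category. The iterated cone of the $t_j$ on $\kk$ is perfect. The classes $F(t_j)$ restrict to zero on $\kk[G]$, because the composition of $F$ with this restriction factors through complexes of vector spaces. By Lemma \ref{cones}, every object supported in the zero section lies in $\gen{\OO(K)}$. Now apply Proposition \ref{lines}.
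\end{proof}

\section{Thick ideals of $\stab(D(G))$}
It remains to pass from lines to arbitrary supports. We combine the nilpotence argument of Hopkins \cite{Ho} with the generic point construction of \cite{BIKP}.

\begin{theorem}\label{main}
Let $G$ have height $\le1$, or be a Frobenius kernel of a smooth affine algebraic group, and let $\Lambda:=D(G)$. The following hold:
\begin{enumerate}
\item $\supp(M\ot N)=\supp M\cap\supp N$ for all $M,N\in\DD$.
\item If $N\ne0$ and $\supp M\subseteq\supp N$, then $M\in\gen{N}$.
\item Supports give a bijection between the thick ideals of $\stab(\Lambda)$ and the specialization closed subsets of $\Proj R$.
\item The Balmer spectrum of $\stab(\Lambda)$ is homeomorphic to $\Proj R$.
\end{enumerate}
If $G$ has height $\le1$, the same holds for $\Lambda:=D(K,H,1)$, for all commuting normal subgroup schemes $K,H\subseteq G$.
\end{theorem}

\begin{proof}
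In all cases $\Rep(\Lambda)$ is braided. By Theorems \ref{heightone} and \ref{frobenius}, $\Lambda$ is minimal at every line, and this remains true over any algebraically closed extension of $\kk$. In particular,
\begin{equation}\label{closed}
\ell\subseteq\supp N\quad\Longrightarrow\quad\DD_\ell\subseteq\gen{N},
\end{equation}
because the product of $N$ with a Koszul object for $\ell$ is not perfect.

(1) Let $C$ be a Koszul object for a line $\ell\subseteq\supp M\cap\supp N$. By (\ref{closed}), $C\ot C\in\gen{M\ot N}$, so $\ell\subseteq\supp(M\ot N)$.

(2) Let $f:I\to\kk$ be the fiber of the coevaluation map $\kk\to N\ot N^*$, and set $f_n:=f^{\ot n}$. The cone of $f_n$ lies in $\gen{N}$, and $f\ot N=0$. It follows that $Y\in\gen{N}$ if and only if $f_n\ot Y=0$ for some $n$.

Suppose that $M\notin\gen{N}$. The annihilators in $R$ of the maps $f_n\ot M$ increase with $n$, so they stabilize at a proper homogeneous ideal. Let $\fp$ be a minimal prime over it. We can choose $n_0$ and homogeneous $\zeta_1,\dots,\zeta_r$, generating an ideal with radical $\fp$, so that $\zeta_i\cdot(f_{n_0}\ot M)=0$ after localization at $\fp$. Set $M':=M\ot L_{\zeta_1}\ot\cdots\ot L_{\zeta_r}$. Its support is the zero locus of $\fp$.

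\medskip\noindent\textbf{Claim.} For every $n$, the map $f_n\ot M'$ is nonzero at $\fp$.

\medskip\noindent\emph{Proof.}
Work at $\fp$, and set $Y:=M\ot L_{\zeta_1}\ot\cdots\ot L_{\zeta_{i-1}}$. If $f_n\ot Y\ot L_{\zeta_i}=0$, then $f_n\ot Y$ is divisible by $\zeta_i$. Since $\zeta_i$ kills $f_{n_0}\ot Y$, we get $f_{n+n_0}\ot Y=0$. So if the Claim failed, descending induction on $i$ would show that $f_n\ot M=0$ at $\fp$ for some $n$. This contradicts the choice of $\fp$. \qed

\medskip
If $\fp$ is maximal, then $M'$ is perfect and lies in $\gen{N}$, which contradicts the Claim. Otherwise, choose $t_0,\dots,t_d\in R$ of equal degree that give a Noether normalization of $R/\fp$. Let $\kk'$ be an algebraic closure of the rational function field $\kk(a_1,\dots,a_d)$, and set
$$b_i:=t_i-a_it_0,\qquad M'':=M'_{\kk'}\ot L_{b_1}\ot\cdots\ot L_{b_d}.$$
The support of $M''$ is a finite union of lines in $\supp N_{\kk'}$. By (S3) and (\ref{closed}) over $\kk'$, we have $f_n\ot M''=0$ for some $n$.

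Let $T:=\Ext^*(I^{\ot n}\ot M',M')_\fp$. This localization is obtained by inverting the nonzero homogeneous elements of $\kk[t_0,\dots,t_d]$. So $T$ is a vector space over $\mathbb{F}:=\kk(t_1/t_0,\dots,t_d/t_0)$. The elements $t_i/t_0-a_i$ form a regular sequence in $\mathbb{F}\ot_\kk\kk'$, with quotient $\kk'$. Hence the same localization of $\Ext^*(I^{\ot n}\ot M'_{\kk'},M'')$ equals $T\ot_{\mathbb{F}}\kk'$, into which $T$ embeds. The image of $f_n\ot M'$ under this embedding factors through $f_n\ot M''=0$. This again contradicts the Claim.

(3) This follows from (2), since every closed cone is the support of a Koszul object.

(4) This follows from (1), (3) and \cite[Theorem 5.2]{Ba}, whose proof applies to braided categories.
\end{proof}

\section{Some special cases and examples}

\begin{example}
Theorem \ref{main} applies to the Drinfeld double of the restricted enveloping algebra of any finite dimensional restricted Lie algebra. This includes the simple algebras of Cartan type, the restricted Melikian algebra, and all restricted Lie algebras in characteristics $2$ and $3$. The proof uses no classification of simple Lie algebras. \qed
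\end{example}

\begin{example}
Theorem \ref{main} applies to all Frobenius kernels of semisimple groups of any isogeny type, in any characteristic. Examples are ${\rm PGL}_n$ when $p$ divides $n$, spin groups when $p=2$, and $E_8$ when $p\le5$. It also applies to the Frobenius kernels of all their smooth subgroups. For first Frobenius kernels the result already follows from Theorem \ref{heightone}, and so does not depend on \cite{SvdK}. \qed
\end{example}

\begin{example}
For $p$ odd, the conclusion of Lemma \ref{coordinates} uses the group structure. Let $\partial=x^2\,d/dx$ act on $A=\kk[x]/(x^p)$. Every invariant element of the maximal ideal of $A$ lies in $(x^2)$, so there is no invariant coordinate. The line bundle $\LL=x\kk[x]/(x^{p+1})$ is free over $\kk[\partial]/(\partial^p)$. So the non-projective modules $A$ and $\LL$ satisfy $\Ext^{>0}(A,\LL)=0$ over $A\#\kk[E]$, although both lift equivariantly to $\kk[x]$. \qed
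\end{example}

\section{Appendix}
Let $E=\mathbb{G}_{a,1}$. The following lemma is the analogue for $E$ of the periodicity of symmetric powers that Almkvist and Fossum \cite{AF} proved for $\mathbb{Z}/p\mathbb{Z}$.

\begin{lemma}\label{symmetric}
For every $E$-module $V$, the multiplication map
$$T(V)\ot\Sym(V^{(1)})\to\Sym(V)$$
has a graded $E$-linear section. Here the Frobenius twist $V^{(1)}$ is a trivial $E$-module, embedded in $\Sym^p(V)$ by $p$-th powers.
\end{lemma}

\begin{proof}
Sections for two modules give a section for their direct sum. So we may assume that $V=J_d$ is a Jordan block of size $d\le p$, generated by a vector $x$.

We first show that $\Sym^{p-1}(J_d)$ is free for $d\ge2$. The sequence $0\to J_{p-d}\to J_p\to J_d\to0$ gives a Koszul resolution of $\Sym^{p-1}(J_d)$ with terms
$$\textstyle\bigwedge^i(J_{p-d})\ot\Sym^{p-1-i}(J_p),\qquad0\le i\le p-d\le p-2.$$
For $0<j<p$, the module $\Sym^j(J_p)$ is a summand of the free module $J_p^{\ot j}$. So all the terms are free. Since $\kk[E]$ is self-injective, $\Sym^{p-1}(J_d)$ is free.

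Next set $M(d):=\Sym(J_d)/(x^p)$. We claim that $M(d)_n$ is free for $n\ge p$. For $d=1$ it is zero. For $d\ge2$, multiplication by the invariant vector $\partial^{d-1}x$ gives exact sequences
$$0\to M(d)_{n-1}\to M(d)_n\to M(d-1)_n\to0.$$
Since $M(d)_{p-1}=\Sym^{p-1}(J_d)$ is free, the claim follows by induction on $d$ and $n$.

Therefore $\Sym^n(V)$ is the direct sum of $x^p\Sym^{n-p}(V)$ and a free module, for $n\ge p$. So $\Sym(V)$ is a graded direct sum of free modules and of the modules $x^{pa}\Sym^b(V)$ with $b<p$. On the former a section exists by projectivity, and on the latter it is given by symmetrization.
\end{proof}

\begin{thebibliography}{BPW2}
\bibitem[AF]{AF} G. Almkvist and R. Fossum, Decomposition of exterior and symmetric powers of indecomposable $\mathbb{Z}/p\mathbb{Z}$-modules in characteristic $p$ and relations to invariants, Lecture Notes in Math. 641, Springer, 1978.
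\bibitem[AN]{AN} N. Andruskiewitsch and S. Natale, On the finite generation of the cohomology of abelian extensions of Hopf algebras, arXiv:2407.05881.
\bibitem[AG]{AG} D. Arreola and S. Gelaki, On the Drinfeld double of a finite group scheme and its representation category, arXiv:2603.29639.
\bibitem[AB]{AB} L. Avramov and R.-O. Buchweitz, Support varieties and cohomology over complete intersections, Invent. Math. 142 (2000).
\bibitem[Ba]{Ba} P. Balmer, The spectrum of prime ideals in tensor triangulated categories, J. Reine Angew. Math. 588 (2005).
\bibitem[BIKP]{BIKP} D. Benson, S. Iyengar, H. Krause and J. Pevtsova, Stratification for module categories of finite group schemes, J. Amer. Math. Soc. 31 (2018).
\bibitem[BPW1]{BPW1} P. Bergh, J. Plavnik and S. Witherspoon, Support varieties for finite tensor categories: complexity, realization, and connectedness, J. Pure Appl. Algebra 225 (2021).
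\bibitem[BPW2]{BPW2} P. Bergh, J. Plavnik and S. Witherspoon, Support varieties for finite tensor categories: the tensor product property, Ann. Represent. Theory 1 (2024).
\bibitem[FN]{FN} E. Friedlander and C. Negron, Support theory for Drinfeld doubles of some infinitesimal group schemes, Algebra Number Theory 17 (2023), arXiv:2107.13102.
\bibitem[FPa]{FPa} E. Friedlander and B. Parshall, Rational actions associated to the adjoint representation, Ann. Sci. \'Ecole Norm. Sup. 20 (1987).
\bibitem[FP]{FP} E. Friedlander and J. Pevtsova, $\Pi$-supports for modules for finite group schemes, Duke Math. J. 139 (2007).
\bibitem[Ho]{Ho} M. Hopkins, Global methods in homotopy theory, London Math. Soc. Lecture Note Ser. 117, 1987.
\bibitem[J]{J} J. C. Jantzen, Representations of algebraic groups, second edition, Amer. Math. Soc., 2003.
\bibitem[NVY]{NVY} D. Nakano, K. Vashaw and M. Yakimov, On the spectrum and support theory of a finite tensor category, arXiv:2112.11170.
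\bibitem[Ne]{Ne} A. Neeman, The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel, Ann. Sci. \'Ecole Norm. Sup. 25 (1992).
\bibitem[N]{N} C. Negron, Finite generation of cohomology for Drinfeld doubles of finite group schemes, Selecta Math. 27 (2021), arXiv:2005.14106.
\bibitem[NP]{NP} C. Negron and J. Pevtsova, Hypersurface support and prime ideal spectra for stable categories, Ann. K-Theory 8 (2023).
\bibitem[SvdK]{SvdK} A. Samokhin and W. van der Kallen, Highest weight category structures on $Rep(B)$ and full exceptional collections on generalized flag varieties over $\mathbb{Z}$, arXiv:2407.13653.
\bibitem[Sa]{Sa} B. Sanders, The tensor triangular geometry of fully faithful functors, preprint, 2025.
\bibitem[SFB]{SFB} A. Suslin, E. Friedlander and C. Bendel, Support varieties for infinitesimal group schemes, J. Amer. Math. Soc. 10 (1997).
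\bibitem[V]{V} K. Vashaw, Balmer spectra and Drinfeld centers, arXiv:2010.11287.
\end{thebibliography}

\end{document}
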